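\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Mult}{Mult}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\mathe}{\mathrm{e}}
\newcommand{\mathi}{\mathrm{i}}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the homogenization principle\\ for total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_1,\dots,P_n$ and $Q_1,\dots,Q_n$ be probability measures on any
measurable space, with averages $\bar P$ and $\bar Q$. Kontorovich proved that
\[
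\TV\Bigl(\bigotimes_{j=1}^n P_j,\bigotimes_{j=1}^n Q_j\Bigr)
\ \ge\ c\,\TV(\bar P^{\otimes n},\bar Q^{\otimes n})
\]
with $c>0.1489$. We give a short proof, which yields $c=1/2$.

The quantity $1-\TV$ is an average of Hellinger integrals of complex order,
and these factor over products. Passing from $(P_j,Q_j)$ to
$(P_j\otimes Q_j,\,Q_j\otimes P_j)$ makes every factor nonnegative. The
inequality then follows from AM--GM and Jensen's inequality.
\end{abstract}

\section{Introduction}

Given probability measures $P_j,Q_j$, $j\in[n]=\{1,\dots,n\}$, on a measurable
space $(\Omega,\mathcal F)$, write
\[
\vec P:=\bigotimes_{j=1}^n P_j,\qquad
\vec Q:=\bigotimes_{j=1}^n Q_j,\qquad
\bar P:=\frac1n\sum_{j=1}^n P_j,\qquad
\bar Q:=\frac1n\sum_{j=1}^n Q_j .
\]
\emph{Homogenization} replaces the pair $(\vec P,\vec Q)$ by the i.i.d.\ pair
$(\bar P^{\otimes n},\bar Q^{\otimes n})$. Kontorovich
\cite[Theorem~4]{K-principle} showed that this increases the total variation
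distance $\TV(P,Q)=\sup_E|P(E)-Q(E)|$ by a factor of at most $6.7129$. We prove
\begin{equation}\label{eq:main}
1-\TV(\bar P^{\otimes n},\bar Q^{\otimes n})
\ \ge\ \bigl(1-\TV(\vec P,\vec Q)\bigr)^2,
\end{equation}
which gives the same conclusion with the factor $2$. No factor below $3/2$ is
possible (Remark~\ref{rem:constant}).

The proof uses the Hellinger integral of complex order. If probability measures
$P,Q$ have densities $p,q$ with respect to a finite measure $\mu$, put
\begin{equation}\label{eq:H}
H_{P,Q}(t):=\int p^{(1+\mathi t)/2}\,q^{(1-\mathi t)/2}\dd\mu,
\qquad t\in\R,
\end{equation}
where the integrand is $0$ on $\{pq=0\}$. The integrand is homogeneous of degree
one in $(p,q)$, so the choice of $\mu$ is immaterial. Its modulus is
$\sqrt{pq}\le(p+q)/2$, so $|H_{P,Q}|\le1$. We need two known properties of $H$,
whose proofs are included in Section~\ref{sec:lemmas}.

\begin{lemma}[Representation]\label{lem:rep}
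Let $Z$ be a standard Cauchy random variable. For any pairs $(P,Q)$ and
$(P',Q')$ of probability measures,
\[
1-\TV(P,Q)=\E\,H_{P,Q}(Z)
\qquad\text{and}\qquad
H_{P\otimes P',\,Q\otimes Q'}=H_{P,Q}\,H_{P',Q'}.
\]
\end{lemma}

Write $h_j:=H_{P_j,Q_j}$. These functions are complex-valued, so AM--GM does not
apply to them. The next construction replaces them by their squared moduli.

\begin{lemma}[Symmetrized lift]\label{lem:lift}
Define probability measures on $[n]\times\Omega\times\Omega$ by
\[
A:=\frac1n\sum_{j=1}^n\delta_j\otimes P_j\otimes Q_j,
\qquad
B:=\frac1n\sum_{j=1}^n\delta_j\otimes Q_j\otimes P_j .
\]
Then $H_{A,B}=\frac1n\sum_{j=1}^n|h_j|^2$.
\end{lemma}

These identities are all that the main inequality requires.

\begin{theorem}\label{thm:main}
Inequality \eqref{eq:main} holds for every $n\ge1$, every measurable space
$(\Omega,\mathcal F)$, and all probability measures
$P_1,\dots,P_n,Q_1,\dots,Q_n$ on it. In particular,
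\begin{equation}\label{eq:half}
\TV(\vec P,\vec Q)\ \ge\ \tfrac12\,\TV(\bar P^{\otimes n},\bar Q^{\otimes n}).
\end{equation}
If $\Omega$ is finite, then also
$\TV(\bar P^{\otimes n},\bar Q^{\otimes n})=\TV(\Mult(n,\bar P),\Mult(n,\bar Q))$.
\end{theorem}

\begin{proof}
The projection $(j,x,y)\mapsto x$ sends $A$ to $\bar P$ and $B$ to $\bar Q$.
Hence $\bar P^{\otimes n}$ and $\bar Q^{\otimes n}$ are corresponding marginals
of $A^{\otimes n}$ and $B^{\otimes n}$. Taking marginals only restricts the
events in the supremum defining $\TV$, so
\begin{align*}
1-\TV(\bar P^{\otimes n},\bar Q^{\otimes n})
&\ \ge\ 1-\TV(A^{\otimes n},B^{\otimes n})\\
&\ =\ \E\biggl[\Bigl(\frac1n\sum_{j=1}^n|h_j(Z)|^2\Bigr)^{n}\biggr]
 &&\text{(Lemmas \ref{lem:rep} and \ref{lem:lift})}\\
&\ \ge\ \E\prod_{j=1}^n|h_j(Z)|^2
 &&\text{(AM--GM)}\\
&\ \ge\ \Bigl|\,\E\prod_{j=1}^n h_j(Z)\Bigr|^2
 &&\text{(Jensen)}\\
&\ =\ \bigl(1-\TV(\vec P,\vec Q)\bigr)^2
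 &&\text{(Lemma \ref{lem:rep}).}
\end{align*}
This is \eqref{eq:main}, and \eqref{eq:half} follows from $(1-d)^2\ge1-2d$.

For finite $\Omega$, total variation is half the $\ell_1$ distance. The
difference $\bar P^{\otimes n}(\vec x)-\bar Q^{\otimes n}(\vec x)$ depends only
on the symbol counts of $\vec x\in\Omega^n$. Merging the words with equal counts
therefore preserves the $\ell_1$ distance, and it produces the two multinomial
laws.
\end{proof}

\subsection*{Related work}

Kontorovich first proved the homogenization inequality for Bernoulli products
\cite{K-bernoulli}, and then in general \cite{K-principle}. The general proof
distinguishes small from large Hellinger distance. In the first case it
linearizes a multilinear form, bounds the remainder by moment estimates, and
applies Khintchine's inequality and a comparison of Laplace transforms. Two
approximation arguments then remove the assumptions of positive masses and a
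finite alphabet.

Avital, Kontorovich, Vershynin and Zou \cite{AKVZ} determine
$\TV(\vec P,\vec Q)$ up to universal constants in terms of a square function,
again by linearization and a split into two cases. Together with the lift and
the Laplace comparison of \cite{K-principle}, their estimate also yields the
inequality. Kontorovich \cite{K-local} recovers it from a characterization of
the $f$-divergences that admit homogenization, using Klass's estimates, thinning
and Poissonization. The proof above needs no case distinction, linearization or
approximation.

Its ingredients have the following sources. Keeping the label $j$ and later
projecting it away is the lift of \cite[Theorem~3]{K-principle}, and $h_j$ is the
Fourier transform of the measure that encodes $(P_j,Q_j)$ in that paper. AM--GM
is applied there to Laplace transforms. In \cite{K-local} it is applied to
Hellinger integrals of real order, to homogenize the power divergences. Smirnov
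\cite{Smirnov} uses the swapped pair $(P\otimes Q,\,Q\otimes P)$, at the cost of
a factor $2$, to estimate the distance between Bernoulli products.
Multiplicativity of Hellinger integrals is classical \cite{LeCamYang}. The
identity \eqref{eq:min} behind Lemma~\ref{lem:rep} is the known spectral
representation of the intersection kernel $\min\{a,b\}$; see Vedaldi and
Zisserman \cite{VZ}. What we add is the observation that, after the swap, this
representation allows the AM--GM argument to be run on total variation itself.
We have not found this argument, or \eqref{eq:main}, in the literature.

\section{Proofs}

\subsection{Lemmas \ref{lem:rep} and \ref{lem:lift}}\label{sec:lemmas}

Each use of Fubini's theorem below is justified by the bound
$\sqrt{pq}\le(p+q)/2$ on the modulus of the integrand in \eqref{eq:H}.

\begin{proof}[Proof of Lemma~\ref{lem:rep}]
The standard Cauchy law has characteristic function
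$\E\,\mathe^{\mathi sZ}=\mathe^{-|s|}$. For $a,b>0$, taking
$s=\frac12\log(a/b)$ gives
\begin{equation}\label{eq:min}
\E\bigl[a^{(1+\mathi Z)/2}\,b^{(1-\mathi Z)/2}\bigr]
=\sqrt{ab}\;\mathe^{-\frac12|\log(a/b)|}
=\min\{a,b\}.
\end{equation}
When $ab=0$, the first and last expressions are both $0$. Substitute $a=p$,
$b=q$ and integrate:
\[
\E\,H_{P,Q}(Z)=\int\min\{p,q\}\dd\mu=1-\int(p-q)_+\dd\mu=1-\TV(P,Q).
\]
For the second identity, $P\otimes P'$ and $Q\otimes Q'$ have densities
$p(x)p'(y)$ and $q(x)q'(y)$ with respect to the product of the dominating
measures, so the integral \eqref{eq:H} factors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lift}]
Split the integral defining $H_{A,B}$ into the slices
$\{j\}\times\Omega\times\Omega$. By homogeneity of the integrand and
Lemma~\ref{lem:rep},
\[
H_{A,B}
=\frac1n\sum_{j=1}^n H_{P_j\otimes Q_j,\,Q_j\otimes P_j}
=\frac1n\sum_{j=1}^n H_{P_j,Q_j}\,H_{Q_j,P_j}.
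\]
Exchanging $p$ and $q$ conjugates the integrand in \eqref{eq:H}, so the $j$th
summand is $|h_j|^2$.
\end{proof}

\subsection{Auxiliary results}

The proof of Theorem~\ref{thm:main} is now complete. We close with a consequence
and an example.

\begin{remark}[The convolution inequality]
Let $\eta_1,\dots,\eta_n$ be positive measures on $\R$ with
$\int\mathe^{\pm x}\eta_j(\dd x)=1$, let $\bar\eta$ be their average, and put
$T(\eta):=\frac12\int|\mathe^x-\mathe^{-x}|\,\eta(\dd x)$. Take
$P_j(\dd x)=\mathe^{x}\eta_j(\dd x)$ and $Q_j(\dd x)=\mathe^{-x}\eta_j(\dd x)$.
Then $\vec P,\vec Q$ have densities $\mathe^{\pm(x_1+\dots+x_n)}$ with respect to
$\bigotimes_j\eta_j$, and $\bar P^{\otimes n},\bar Q^{\otimes n}$ have the same
densities with respect to $\bar\eta^{\otimes n}$. Thus \eqref{eq:half} reads
\[
T(\bar\eta^{*n})\le 2\,T(\eta_1*\cdots*\eta_n),
\]
which is \cite[Theorem~2]{K-principle} with the constant $2$.
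\end{remark}

\begin{remark}[The best constant]\label{rem:constant}
Let $n=2$, $0<\varepsilon<1$ and $r=1-\varepsilon$. On $\Omega=\{1,2,3,4\}$ take
\[
P_1=(1,0,0,0),\quad Q_1=(r,\varepsilon,0,0),\quad
P_2=(0,0,r,\varepsilon),\quad Q_2=(0,0,1,0).
\]
The only common atom of $\vec P$ and $\vec Q$ is $(1,3)$, and it has mass $r$
under both. Hence $\TV(\vec P,\vec Q)=\varepsilon$. The pointwise minimum of
$\bar P^{\otimes2}$ and $\bar Q^{\otimes2}$ is $r^2/4$ at $(1,1)$ and $(3,3)$, is
$r/4$ at $(1,3)$ and $(3,1)$, and vanishes elsewhere. Therefore
\[
\TV(\bar P^{\otimes2},\bar Q^{\otimes2})
=1-\frac{r+r^2}{2}
=\frac{3-\varepsilon}{2}\,\TV(\vec P,\vec Q).
\]
As $\varepsilon\downarrow0$, the ratio approaches the upper bound $3/2$ proved
for $n=2$ in \cite{K-local}. So the largest constant that can replace $\frac12$
in \eqref{eq:half} lies in $[\frac12,\frac23]$; we do not determine it. In
particular, the value $\frac89$ conjectured for Bernoulli products in
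\cite{K-bernoulli} does not extend to general spaces.
\end{remark}

\end{document}
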